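\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,dsfont}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\O{{\Omega}}
\def\B{{\mathbb B}}
\def\M{{\mathcal M}}
\def\n{{\nabla}}
\def\e{{\varepsilon}}
\def\one{{\mathds 1}}

\title[Plates with coupled thickness and density]{Optimal plates with coupled thickness and density: existence, symmetry and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimise the first eigenvalue of a hinged plate whose thickness and density are affine functions of one distribution of material. First, we find the exact condition on the two contrasts under which a minimiser exists for every volume fraction. Second, we prove a Faber--Krahn inequality by rearranging thickness and density simultaneously. Third, we solve the problem in the ball for all contrasts, volume fractions and dimensions $d\geq2$: two thresholds separate the regimes in which the unique minimiser is a centred ball, there is no minimiser, and the unique minimiser is an outer annulus. As a consequence, whenever the eigenvalue considered by Davoli, Mazari and Stefanelli is non-negative, we remove the radial symmetry assumption from their stability theorem and identify its exact range of validity. Without the sign condition, we show that the symmetry assumption cannot be removed in general.
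\end{abstract}

\maketitle

\section{Introduction}

How to distribute a given amount of material in a plate so as to lower its fundamental frequency is well understood when the material affects only the mass or only the stiffness. In a circular hinged plate, a heavier material should occupy a centred disc \cite{ACP,CV}, while a stiffer one should occupy an annulus along the boundary \cite{DMS}. This article deals with a material that is both heavier and stiffer, so that the two effects compete.

Let $\O\subset\R^d$, $d\geq2$, be a bounded connected open set with $\mathscr C^2$ boundary, and let $m\in(0,1)$ be a volume fraction. The admissible densities form the class
\[
\M(\O):=\Big\{\rho\in L^\infty(\O)\ :\ 0\leq\rho\leq1,\ \int_\O\rho=m|\O|\Big\}.
\]
Given two contrasts $\alpha,\delta>0$, the plate with thickness $1+\alpha\rho$ and mass density $1+\delta\rho$ has first eigenvalue
\[
\nu_{\alpha,\delta}(\rho):=\min_{u\in X(\O)\setminus\{0\}}\frac{\int_\O(1+\alpha\rho)(\Delta u)^2}{\int_\O(1+\delta\rho)u^2},
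\qquad X(\O):=W^{2,2}(\O)\cap W^{1,2}_0(\O),
\]
and we study the problem
\begin{equation}\label{Eq:P}
\inf_{\rho\in\M(\O)}\nu_{\alpha,\delta}(\rho).
\end{equation}
Following \cite{CGIKO}, Davoli, Mazari and Stefanelli \cite{DMS} move the density to the numerator and minimise
\begin{equation}\label{Eq:Lambda}
\lambda_\alpha(\rho):=\min_{u\in X(\O)\setminus\{0\}}\frac{\int_\O(1+\alpha\rho)(\Delta u)^2-\int_\O\rho u^2}{\int_\O u^2}.
\end{equation}
A positive optimal value $\lambda$ of this second problem corresponds to \eqref{Eq:P} with $\delta=1/\lambda$.

The case $\alpha=0$ of \eqref{Eq:P} is the composite plate problem of \cite{ACP,CV}. For $\delta=0$ and $d=2$, it is proved in \cite[Theorems 2.1 and 2.2]{DMS} that a minimiser exists in every domain, and that the outer annulus is optimal in the disc. The only result on the coupled problem that we know of is \cite[Theorem 2.3]{DMS}. It states that, in a disc and for $\alpha$ below a non-explicit constant, the centred disc minimises $\lambda_\alpha$ among \emph{radially symmetric} densities. Its proof adapts a method designed in \cite{MNP} for second order operators. Non-radial competitors are left open in \cite[Section 7]{DMS}, the obstacle being that the density calls for the decreasing rearrangement and the thickness for the increasing one.

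Our first result, Theorem \ref{Th:Exist}, is that \eqref{Eq:P} has a solution for every $m$ if and only if $|1/\alpha-1/\delta|\geq1$, whatever the domain.

Our second result, Theorem \ref{Th:FK}, is a Faber--Krahn inequality for \eqref{Eq:P}. We use neither of the two monotone rearrangements of $\rho$. Instead, we average $\rho$ over the level sets of the sum of the deflection and the suitably scaled bending moment.

Our main result, Theorem \ref{Th:Ball}, solves \eqref{Eq:P} in the ball, with no restriction on the parameters or on the competitors. Theorem \ref{Th:Stab} draws the consequences for $\lambda_\alpha$.

The statements are given in Section \ref{Se:Results}. Section \ref{Se:Prelim} introduces the relaxed problem, Sections \ref{Se:Exist}--\ref{Se:Stab} contain the four proofs, and Section \ref{Se:Concl} records what remains open.

\section{Mathematical setting and results}\label{Se:Results}

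Relations between measurable functions hold almost everywhere. Radial functions are identified with functions of $r=|x|$. An important role is played by the number
\[
\theta:=\frac12\Big(1+\frac1\alpha-\frac1\delta\Big),
\]
which lies in $(0,1)$ exactly when $|1/\alpha-1/\delta|<1$.

\subsection{General domains}

\begin{theorem}[Existence of minimisers]\label{Th:Exist}
Let $\alpha,\delta>0$.
\begin{enumerate}
\item If $|1/\alpha-1/\delta|\geq1$, then \eqref{Eq:P} has a solution for every $m\in(0,1)$, and every solution is a characteristic function.
\item If $|1/\alpha-1/\delta|<1$, then \eqref{Eq:P} has no solution for $m$ in a neighbourhood of $\theta$.
\end{enumerate}
\end{theorem}

Whether or not the infimum is attained, it is smallest for the ball. We write $\O^\#$ for the centred ball with the same volume as $\O$.

\begin{theorem}[Faber--Krahn inequality]\label{Th:FK}
For all $\alpha,\delta>0$ and $m\in(0,1)$,
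\[
\inf_{\M(\O^\#)}\nu_{\alpha,\delta}\leq\inf_{\M(\O)}\nu_{\alpha,\delta},
\]
with equality only if $\O$ is a ball.
\end{theorem}

\subsection{The case of the ball}
Let $\O=\B(0;R)$. Let $\B^*=\B(0;r^*)$ be the centred ball of volume $m|\O|$, and set $\rho^*:=\one_{\B^*}$. Let $\mathbb A$ be the centred annulus of the same volume with outer radius $R$.

\begin{theorem}[Solution in the ball]\label{Th:Ball}
For $\delta>0$ and $m\in(0,1)$ there is a number $A(\delta,m)$, which depends on $d$ but not on $R$ and satisfies
\begin{equation}\label{Eq:BoundsA}
\frac{\delta}{1+\delta}<A(\delta,m)<\frac{2\delta}{1+\delta},
\end{equation}
such that the following holds in $\O=\B(0;R)$ for all $\alpha,\delta>0$.
\begin{enumerate}
\item If $\alpha\leq A(\delta,m)$, then $\rho^*$ is the unique solution of \eqref{Eq:P}.
\item If $\delta\leq A(\alpha,1-m)$, then $\one_{\mathbb A}$ is the unique solution of \eqref{Eq:P}.
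\item In all other cases, \eqref{Eq:P} has no solution.
\end{enumerate}
In case 3, we have $0<\theta<1$, and all minimising sequences converge weakly-$*$ to the same radial density $\rho^\circ$. If $m=\theta$, then $\rho^\circ\equiv\theta$. If $m<\theta$, there are $0<r_1\leq r_0<R$ such that $\rho^\circ$ increases continuously and strictly from the value $\theta$ on $[0,r_1)$, equals $1$ on $(r_1,r_0)$, and vanishes on $(r_0,R)$. If $m>\theta$, this description applies to $1-\rho^\circ$, with $1-\theta$ in place of $\theta$.
\end{theorem}

The threshold $A(\delta,m)$ is the unique root $\alpha$ of the scalar equation $\mathcal T_m(\alpha,\delta)=1$, where $\mathcal T_m$ is defined in \eqref{Eq:T} and involves only the eigenfunction of $\rho^*$. By \eqref{Eq:BoundsA}, there is for instance no minimiser for any $m$ when $\alpha=\delta\geq1$.

\subsection{The stability problem}
We now return to the eigenvalue \eqref{Eq:Lambda}.

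\begin{theorem}[Exact range of stability]\label{Th:Stab}
Let $\O=\B(0;R)$ and $m\in(0,1)$.
\begin{enumerate}
\item Assume that $\lambda_0(\rho^*)\geq0$. There are $0<\alpha_-<\alpha_+\leq\infty$ such that, in the whole class $\M(\O)$, the eigenvalue $\lambda_\alpha$ has
\begin{itemize}
\item the unique minimiser $\rho^*$ if $0<\alpha\leq\alpha_-$,
\item no minimiser if $\alpha_-<\alpha<\alpha_+$,
\item the unique minimiser $\one_{\mathbb A}$ if $\alpha_+\leq\alpha<\infty$.
\end{itemize}
Moreover $1<\alpha_-\big(1+\lambda_{\alpha_-}(\rho^*)\big)<2$, and for $\alpha>\alpha_-$ the density $\rho^*$ is not optimal even among radial densities.
\item For every $\overline\alpha>0$ there is $R_0$ such that, if $R\geq R_0$, then $\rho^*$ does not minimise $\lambda_\alpha$ in $\M(\O)$ for any $\alpha\in[0,\overline\alpha]$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\mu_1(\O)$ be the first Dirichlet eigenvalue of $-\Delta$. Since $\lambda_0(\rho^*)\geq\mu_1(\O)^2-1$, the assumption of point 1 holds for every $m$ if $\mu_1(\O)\geq1$. Point 2 shows that it cannot be omitted. No such assumption appears in \cite[Theorem 2.3]{DMS}. However, the proof given there starts from the optimality of $\rho^*$ for $\lambda_0$, which by point 2 fails for large $R$. The underlying comparison arguments enlarge the denominator in \eqref{Eq:Lambda}, and so require a non-negative numerator. Negative values of \eqref{Eq:Lambda} have no counterpart in \eqref{Eq:P}.
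\end{remark}

\section{Preliminary technical results}\label{Se:Prelim}

For a measurable function $0\leq\rho\leq1$ we set
\[
p:=1+\frac1\alpha-\rho,\qquad q:=\frac1\delta+\rho,\qquad s:=\frac12\Big(1+\frac1\alpha+\frac1\delta\Big),\qquad t:=\rho-\theta,
\]
so that $p=s-t$ and $q=s+t$. The relaxed eigenvalue $k=k(\rho)>0$ is defined by
\[
k(\rho)^2:=\min_{u\in X(\O)\setminus\{0\}}\frac{\int_\O p^{-1}(\Delta u)^2}{\int_\O qu^2}.
\]

\begin{lemma}\label{Le:Basic}
\begin{enumerate}
\item The value of $k$ does not change if $p$ and $q$ are exchanged. There is a unique pair of positive functions $u,y\in X(\O)$ with
\begin{equation}\label{Eq:System}
-\Delta u=kpy,\qquad-\Delta y=kqu,\qquad\int_\O(py^2+qu^2)=1.
\end{equation}
They lie in $W^{2,\ell}(\O)$ for all $\ell<\infty$, and their normal derivatives do not vanish on $\partial\O$.
\item The map $\rho\mapsto(k,u,y)$ is continuous from the weak-$*$ topology to $\R\times\mathscr C^1(\overline\O)^2$.
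\item This map is of class $\mathscr C^1$ with respect to $(\alpha,\delta)$ and along segments of densities. The derivative of $k$ in the direction $\dot\rho$ is
\begin{equation}\label{Eq:Dk}
\dot k=-k\int_\O\dot\rho\,\psi,\qquad\text{where }\psi=\psi_\rho:=u^2-y^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Basic}]
Let $G$ be the inverse of the Dirichlet Laplacian, and let $N=\sqrt q\,G\sqrt p$, acting on $L^2(\O)$. Writing $-\Delta u=\sqrt pf$ we get $k^{-1}=\|N\|=\|N^*\|$, which is the symmetry in $p$ and $q$. The operator $NN^*$ is compact, self-adjoint and positivity improving. Its largest eigenvalue $k^{-2}$ is therefore simple, has a positive eigenfunction $\sqrt q\,u$, and is the only eigenvalue with a non-negative eigenfunction. We put $y=kG(qu)$. Elliptic regularity and the Hopf lemma complete point 1.

Along a weakly-$*$ convergent sequence of densities, $k$ stays in a compact subset of $(0,\infty)$ and $u,y$ stay bounded in every $W^{2,\ell}$. Any limit point in $\R\times\mathscr C^1(\overline\O)^2$ is a non-negative solution of \eqref{Eq:System} for the limit density. This proves point 2.

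Differentiability follows from simplicity \cite{Kato} and elliptic regularity. Differentiating the two equations, testing them with $y$ and $u$ respectively, and adding, we find $\dot k+k\int_\O(\dot py^2+\dot qu^2)=0$. This is \eqref{Eq:Dk}.
\end{proof}

As in \cite{DMS}, we call $\psi$ the \emph{switch function}, and we call $\rho$ \emph{bang-bang} if it is a characteristic function. Passing from $\nu_{\alpha,\delta}$ to $k$ amounts to replacing the thickness by a harmonic mean, a device already used in \cite{DMS,MNP}.

\begin{lemma}[Relaxation]\label{Le:Relax}
We have $\nu_{\alpha,\delta}(\rho)\geq\frac{1+\alpha}{\alpha\delta}k(\rho)^2$, with equality if and only if $\rho$ is bang-bang. Moreover,
\[
\inf_{\M(\O)}\nu_{\alpha,\delta}=\frac{1+\alpha}{\alpha\delta}\min_{\M(\O)}k^2 .
\]
The solutions of \eqref{Eq:P} are the bang-bang minimisers of $k$, and every weak-$*$ limit point of a minimising sequence of \eqref{Eq:P} minimises $k$.
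\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Relax}]
We have $1+\delta\rho=\delta q$ and $(1+\alpha\rho)\alpha p=1+\alpha+\alpha^2\rho(1-\rho)$. By the argument of Lemma \ref{Le:Basic}, the eigenfunction of $\nu_{\alpha,\delta}(\rho)$ has a non-zero Laplacian almost everywhere. This gives the first assertion. The others follow because $k$ is weakly-$*$ continuous, $\M(\O)$ is weakly-$*$ compact, and bang-bang densities are dense in it.
\end{proof}

\begin{definition}
A density $\rho\in\M(\O)$ is \emph{critical} if $\int_\O(\tilde\rho-\rho)\psi_\rho\leq0$ for all $\tilde\rho\in\M(\O)$. By the bathtub principle \cite[Theorem 1.14]{LL}, this means that for some $c\in\R$
\begin{equation}\label{Eq:Crit}
\rho=1\ \text{ on }\{\psi>c\},\qquad\rho=0\ \text{ on }\{\psi<c\}.
\end{equation}
\end{definition}

By \eqref{Eq:Dk}, minimisers of $k$ are critical.

\begin{remark}[Duality]\label{Re:Dual}
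The substitution $(\alpha,\delta,m,\rho)\mapsto(\delta,\alpha,1-m,1-\rho)$ exchanges $p$ with $q$ and $u$ with $y$. It preserves $k$ and criticality, and turns $(\theta,\psi,c)$ into $(1-\theta,-\psi,-c)$.
\end{remark}

We shall mostly work with the functions
\[
v:=u+y,\qquad w:=u-y,\qquad h:=\frac wv\in(-1,1),\qquad\tau:=\frac{2h}{k(1-h^2)}\frac{|\n v|^2}{v^2}.
\]
Then $\psi=vw$, and \eqref{Eq:System} becomes
\begin{equation}\label{Eq:vw}
-\Delta v=k(sv+tw),\qquad-\Delta w+ksw=-ktv .
\end{equation}
Splitting a Hamiltonian system in this way and maximising over the second component, as in point 2 below, is a standard reduction; see \cite{BST}.

\begin{lemma}\label{Le:Id}
\begin{enumerate}
\item In $\O$ we have
\begin{equation}\label{Eq:Psi}
\operatorname{div}(v^{-2}\n\psi)=k(1-h^2)(t-\tau).
\end{equation}
In particular, $t=\tau$ almost everywhere on each level set of $\psi$.
\item For every $W\in W^{1,2}_0(\O)$,
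\begin{equation}\label{Eq:Q}
\mathcal Q_\rho(W):=\int_\O\Big(|\n v|^2-|\n W|^2-k(sv^2+2tvW+sW^2)\Big)\leq0,
\end{equation}
with equality only for $W=w$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Id}]
By \eqref{Eq:vw}, $\Delta\psi=kt(v^2-w^2)+2\n v\cdot\n w$. Substituting $\n w=(\n\psi-w\n v)/v$ gives \eqref{Eq:Psi}. Since $\psi\in W^{2,2}(\O)$, its first and second derivatives vanish almost everywhere on each level set. For point 2, the equations \eqref{Eq:vw} give $\mathcal Q_\rho(W)=-\int_\O\big(|\n(W-w)|^2+ks(W-w)^2\big)$.
\end{proof}

\section{Proof of Theorem \ref{Th:Exist}}\label{Se:Exist}

\emph{Point 1.} By duality we may assume $\theta\geq1$. Let $\rho$ minimise $k$. Since $t\leq0$ and $t\not\equiv0$, the second equation in \eqref{Eq:vw} gives $w>0$, and so $\tau\geq0$. On $\{\psi=c\}$ we then have $\rho=\theta+\tau\geq1$. By \eqref{Eq:Crit}, $\rho$ is bang-bang, and Lemma \ref{Le:Relax} applies.

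\smallskip
\emph{Point 2.} Let $0<\theta<1$. For every $0\leq\rho\leq1$, \eqref{Eq:vw} yields
\[
\int_\O\big(|\n v|^2+|\n w|^2\big)=ks\int_\O(v^2-w^2).
\]
Hence $ks\geq\mu_1(\O)$, and equality forces $w=0$, and then $t=0$. Conversely, $\rho\equiv\theta$ gives equality. The constant $\theta$ is thus the unique minimiser of $k$ among all $0\leq\rho\leq1$.

Suppose that $m_j\to\theta$ and that, for each $j$, there is a bang-bang minimiser $\rho_j$ of $k$ with mean $m_j$. Comparing with the constant density $m_j$, we get $k(\rho_j)\to k(\theta)$, so $\rho_j\to\theta$ weakly-$*$. We conclude with the non-degeneracy argument familiar from the obstacle problem.

Fix $\B(x_0;2r)\Subset\O$. On this ball $\psi_j,h_j,\tau_j$ tend to $0$ uniformly, and $v_j^{-2}$ converges in $\mathscr C^1$ to a positive function. Since $t_j\in\{-\theta,1-\theta\}$, Lemma \ref{Le:Id} shows that for large $j$ there is $x_j\in\B(x_0;r)$ with $\psi_j(x_j)\neq c_j$. By \eqref{Eq:Crit} and \eqref{Eq:Psi}, there is $\e>0$, independent of $j$, such that for large $j$ the function
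\[
f_j(x):=|\psi_j(x)-c_j|-\e|x-x_j|^2
\]
satisfies $\operatorname{div}(v_j^{-2}\n f_j)\geq0$ in $\B(x_j;r)\cap\{\psi_j\neq c_j\}$. By the maximum principle, $f_j(x)\geq f_j(x_j)>0$ at some boundary point $x$ of this set. Necessarily $|x-x_j|=r$, so $|\psi_j(x)-\psi_j(x_j)|\geq\e r^2$. This contradicts $\psi_j\to0$. \qed

\section{Proof of Theorem \ref{Th:FK}}\label{Se:FK}

\subsection{Preliminary material about rearrangements}
Let $f\geq0$ be a compactly supported Lipschitz function on $\R^d$. Its Schwarz rearrangement $f^\#$ is Lipschitz and satisfies the P\'olya--Szeg\H o inequality $\int|\n f^\#|^2\leq\int|\n f|^2$. If equality holds and $\n f^\#\neq0$ almost everywhere on $\{0<f^\#<\max f\}$, then $f$ is a translate of $f^\#$, by the theorem of Brothers and Ziemer \cite{BZ}.

\subsection{A simultaneous rearrangement of thickness and density}
By Lemma \ref{Le:Relax}, Theorem \ref{Th:FK} follows from the next proposition, applied to a minimiser of $k$.

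\begin{proposition}\label{Pr:Sym}
For every $\rho\in\M(\O)$ there is a radial $\overline\rho\in\M(\O^\#)$ with $k(\overline\rho)\leq k(\rho)$. The inequality is strict unless $\O$ is a ball and $\rho$ is radial about its centre.
\end{proposition}

The density $\overline\rho$ is the pseudo-rearrangement of $\rho$, in the sense of Alvino and Trombetti \cite{AT}, with respect to $v=u+y$. Inequality \eqref{Eq:Talenti} below is due to Talenti \cite{Talenti}.

\begin{proof}[Proof of Proposition \ref{Pr:Sym}]
Write $k=k(\rho)$, $\O^\#=\B(0;R)$ and $T=\max v$, and let $P(r)$ be the perimeter of $\B(0;r)$.

\smallskip
\emph{Step 1: the level sets of $v$.} Since $-\Delta v>0$, all level sets of $v$ are negligible. Thus $v^\#$ decreases strictly from $T$ to $0$ on $[0,R]$, and
\[
\Phi(\sigma):=\int_{\{v>\sigma\}}(-\Delta v)
\]
is continuous and positive on $[0,T)$. For continuous $f$, testing $-\Delta v$ with $\int_0^vf$ gives
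\begin{equation}\label{Eq:Coarea}
\int_\O f(v)|\n v|^2=\int_0^Tf\Phi .
\end{equation}
This identity extends to non-negative Borel functions $f$. The P\'olya--Szeg\H o inequality for the truncations of $v$ between two levels now shows that $\int_IP|(v^\#)'|^2\leq\int_I\Phi(v^\#)|(v^\#)'|$ for every interval $I\subset(0,R)$. Therefore
\begin{equation}\label{Eq:Talenti}
P\,|(v^\#)'|\leq\Phi(v^\#)\quad\text{in }(0,R).
\end{equation}

\emph{Step 2: replacing $u$ and $y$ by functions of $v$.} Let $\mathcal H$ be the closure in $W^{1,2}_0(\O)$ of
\[
\{f(v)\ :\ f\in\mathscr C^1([0,T]),\ f(0)=0\}.
\]
By \eqref{Eq:Coarea}, each element of $\mathcal H$ has the form $g(v)$, where $g$ is locally absolutely continuous on $[0,T)$, $g(0)=0$, and $\int_\O|\n g(v)|^2=\int_0^T(g')^2\Phi$. The Lax--Milgram theorem provides $Y=g(v)\in\mathcal H$ such that, with $U:=v-Y\in\mathcal H$,
\begin{equation}\label{Eq:Galerkin}
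\int_\O\n Y\cdot\n\varphi=k\int_\O qU\varphi\qquad\text{for all }\varphi\in\mathcal H .
\end{equation}
We have $U\neq0$, since otherwise $Y=0$ and $v=0$. Taking $\varphi=U$, we find
\[
\mathcal Q_\rho(U-Y)=4\int_\O\n U\cdot\n Y-2k\int_\O(qU^2+pY^2)=2k\int_\O(qU^2-pY^2).
\]
By \eqref{Eq:Q},
\begin{equation}\label{Eq:UY}
\int_\O qU^2\leq\int_\O pY^2,\qquad\text{with equality only if }(U,Y)=(u,y).
\end{equation}
Taking $\varphi=f(v)$ in \eqref{Eq:Galerkin}, with $f$ arbitrary, we also obtain
\begin{equation}\label{Eq:gprime}
g'(\sigma)\Phi(\sigma)=k\int_{\{v>\sigma\}}qU .
\end{equation}
In particular, $g\in\mathscr C^1([0,T))$.

\smallskip
\emph{Step 3: transfer to the ball.} By the Radon--Nikodym theorem, there is a radial $\overline\rho\in\M(\O^\#)$ such that $\int_{\O^\#}\overline\rho f(v^\#)=\int_\O\rho f(v)$ for all Borel functions $f\geq0$. The corresponding coefficients $\overline p,\overline q$ are related to $p,q$ in the same way, because they are affine in the density. Set $\overline Y=g(v^\#)$ and $\overline U=v^\#-\overline Y$, and let $Z\in X(\O^\#)$ solve $-\Delta Z=k\overline q|\overline U|$. By \eqref{Eq:gprime} and \eqref{Eq:Talenti},
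\[
|\overline Y'(r)|=\frac{k|(v^\#)'(r)|}{\Phi(v^\#(r))}\,\Big|\int_{\B(0;r)}\overline q\,\overline U\Big|\leq\frac k{P(r)}\int_{\B(0;r)}\overline q|\overline U|=-Z'(r).
\]
Since $\overline Y(R)=Z(R)=0$, we get $|\overline Y|\leq Z$. Hence
\begin{equation}\label{Eq:Chain}
\int_{\O^\#}\frac{(\Delta Z)^2}{\overline q}=k^2\int_\O qU^2\leq k^2\int_\O pY^2=k^2\int_{\O^\#}\overline p\,\overline Y^2\leq k^2\int_{\O^\#}\overline pZ^2 .
\end{equation}
As $Z\neq0$, point 1 of Lemma \ref{Le:Basic} gives $k(\overline\rho)\leq k$.

\smallskip
\emph{Step 4: equality.} If $k(\overline\rho)=k$, both inequalities in \eqref{Eq:Chain} are equalities. The first gives $(U,Y)=(u,y)$, so that $\overline U,\overline Y>0$. The second gives $\overline Y=Z$, so that \eqref{Eq:Talenti} is an equality. Then $(v^\#)'\neq0$ almost everywhere and $\int|\n v^\#|^2=\int_0^T\Phi=\int|\n v|^2$. By the Brothers--Ziemer theorem, $\O$ is a ball and $v$ is radial. So are $y=g(v)$, $u=v-y$ and $q=-\Delta y/(ku)$, and hence $\rho$.
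\end{proof}

\section{Proof of Theorem \ref{Th:Ball}}\label{Se:Ball}

In this section $\O=\B(0;R)$. By Proposition \ref{Pr:Sym}, every minimiser of $k$ is radial. We show that there is only one radial critical density, and then decide when it equals $\rho^*$.

\subsection{Radial critical densities}
If $\rho$ is radial, then $u$ and $y$ are radial, and $u',y'<0$ on $(0,R]$. We set
\[
E:=-\frac{v'}v,\qquad F:=\frac{r^{d-1}\psi'}{v^2},\qquad\text{so that }\ \tau=\frac{2hE^2}{k(1-h^2)}.
\]
All three functions vanish at $r=0$. From \eqref{Eq:vw} and \eqref{Eq:Psi} we obtain
\begin{align}
(r^{d-1}v^2h')'&=kr^{d-1}v^2\big(2sh+t(1+h^2)\big),\label{Eq:h}\\
E'&=E^2-\frac{d-1}rE+k(s+th),\label{Eq:E}\\
F'&=kr^{d-1}(1-h^2)(t-\tau).\label{Eq:F}
\end{align}

\begin{lemma}\label{Le:Easy}
If $\theta\geq1$, then $\psi'<0$ on $(0,R)$ for every radial $\rho\in\M(\O)$. Hence $\rho^*$ is the unique radial critical density.
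\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Easy}]
As in Section \ref{Se:Exist}, $w>0$. Thus $t\leq0<\tau$, and $F<0$ by \eqref{Eq:F}.
\end{proof}

When $\theta<1$ the switch function need not be monotone, and we use the monotonicity of $\tau$ instead.

\begin{lemma}\label{Le:Tau}
Let $\theta<1$, and let $\rho$ be radial with $w(0)>0$. Assume that $t=\tau$ on $(0,r_1)$ and $t=1-\theta$ on $(r_1,r_2)$, where $0\leq r_1\leq r_2<R$ and $r_2>0$.
\begin{enumerate}
\item The functions $h$, $h'$ and the left derivative of $E$ are positive on $(0,r_2]$. In particular, $\tau$ is strictly increasing on $[0,r_2]$.
\item If $r_1<r_2$ and $\psi(r_2)\leq\psi(r_1)$, then $\psi>\psi(r_2)$ on $(r_1,r_2)$ and $\psi'(r_2)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Tau}]
As long as $h>0$ we have $t\geq0$, and so $h'>0$ by \eqref{Eq:h}. Thus $h,h'>0$ on $(0,r_2]$.

Away from the origin, on each of the two intervals and up to its endpoints, $t$ is $\mathscr C^1$ and $E$ is $\mathscr C^2$ by \eqref{Eq:E}. The equation for $v$ gives $E'(0^+)=k(s+t(0^+)h(0))/d>0$. At $r_1$, the function $t$ can only jump upwards, and so can $E'$. Suppose that the left derivative of $E$ has a first zero $r\in(0,r_2]$. At this point, with derivatives taken from the left, we have $t'\geq0$, since $t$ is constant or equal to $\tau$. Therefore
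\[
E''=\frac{d-1}{r^2}E+k(th)'>0,
\]
which is incompatible with $E'>0$ to the left of $r$. This proves point 1.

By \eqref{Eq:F}, $F=0$ on $[0,r_1]$, and on $(r_1,r_2)$ the derivative $F'$ has the sign of the strictly decreasing function $1-\theta-\tau$. On $(r_1,r_2]$ the function $F$ is thus first positive and then negative, either part being possibly empty. If $\psi(r_2)\leq\psi(r_1)$, the second part is not empty, and point 2 follows.
\end{proof}

\begin{proposition}\label{Pr:Structure}
Let $0<\theta<1$, and let $\rho$ be a radial critical density, with $c$ as in \eqref{Eq:Crit}. If $m=\theta$, then $\rho\equiv\theta$. If $m<\theta$, then $c>0$, $\psi\geq0$, and there are $0\leq r_1\leq r_0<R$, with $r_0>0$, such that $\{\psi<c\}=(r_0,R]$ and
\[
\rho=\theta+\tau\ \text{ on }(0,r_1),\qquad\rho=1\ \text{ on }(r_1,r_0),\qquad\rho=0\ \text{ on }(r_0,R).
\]
Moreover, $\tau$ is strictly increasing on $[0,r_0]$.
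\end{proposition}

\begin{proof}[Proof of Proposition \ref{Pr:Structure}]
If $c\geq0$, then on $\{w<0\}$ we have $t=-\theta$, and so $-\Delta w+ksw>0$. By the maximum principle, $w\geq0$. By duality, $c\leq0$ implies $w\leq0$. Hence $c=0$ gives $w=0$, $\rho\equiv\theta$ and $m=\theta$.

Let $c>0$. Then $\psi,\tau\geq0$, and $F'<0$ on $\{\psi<c\}$. At the left endpoint of a component of this set we have $F\leq0$. Thus $\psi$ decreases on the component, which must extend to $R$. Since $\rho\not\equiv0$ and $\psi(R)=0$, we get $\{\psi<c\}=(r_0,R]$ with $0<r_0<R$. In particular $w(0)>0$, and on $(0,r_0)$ we have $t\in\{\tau,1-\theta\}$, so $t\geq0$ there.

Computing $\int_\O\n v\cdot\n w$ from each of the equations \eqref{Eq:vw} gives $\int_\O t(u^2+y^2)=-s\int_\O\psi<0$. As $u^2+y^2$ is decreasing and $t$ changes sign at $r_0$,
\[
(u^2+y^2)(r_0)\int_\O t\leq\int_\O t(u^2+y^2)<0 .
\]
So $c>0$ implies $m<\theta$. By duality, $c$ always has the sign of $m-\theta$.

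It remains to describe $\rho$ on $(0,r_0)$ when $c>0$. Let
\[
b:=\sup\{r\leq r_0\ :\ \tau<1-\theta\text{ on }[0,r]\}>0.
\]
On $(0,b)$ we have $t\geq\tau$, so $\psi$ is non-decreasing. Hence there is $r_1\in[0,b]$ such that $\psi=c$, and so $t=\tau$, on $(0,r_1)$, while $\psi>c$ on $(r_1,b]$.

If $r_1<b$, let $r_2\leq r_0$ be the first point after $r_1$ where $\psi=c$. Lemma \ref{Le:Tau} gives $\psi'(r_2)<0$, so $r_2=r_0$, as required.

If $r_1=b$, we claim that $b=r_0$. Otherwise $\tau(b)=1-\theta$, and since $t\in\{\tau,1-\theta\}$, the function $t$ is continuous at $b$. By Lemma \ref{Le:Tau} with $r_2=r_1$ and by \eqref{Eq:E}, $E'$ and $h'$ are positive near $b$. Just to the right of $b$ we then have $\tau>1-\theta\geq t$, so $F<0$ and $\psi<c$. This contradicts $b<r_0$.

In both cases, the monotonicity of $\tau$ follows from Lemma \ref{Le:Tau}.
\end{proof}

\subsection{Uniqueness}
Let $\mathcal X$ be the set of radial densities in $\M(\O)$, with the weak-$*$ topology. It is convex, compact and metrisable.

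\begin{lemma}\label{Le:Local}
If $m<\theta<1$, every critical density $\rho\in\mathcal X$ is a strict local minimiser of $k$ in $\mathcal X$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Local}]
Let $c$ and $r_0$ be as in Proposition \ref{Pr:Structure}. By the one-dimensional Poincar\'e inequality, we can fix $r_2\in(r_0,R)$ so close to $r_0$ that
\begin{equation}\label{Eq:Poincare}
9k\theta\int_{\{r_0<|x|<r_2\}}\psi f^2\leq\int_\O uy|\n f|^2\qquad\text{for all radial }f\in\mathscr C^1(\O)\text{ with }f(r_2)=0 .
\end{equation}
Let $\hat\rho\in\mathcal X$ satisfy $\hat k:=k(\hat\rho)\leq k:=k(\rho)$, and mark with a hat the functions attached to $\hat\rho$. We multiply $(\hat v,\hat w)$ by a positive constant so that $\zeta:=\hat v/v$ satisfies $\zeta(r_2)=1$. This does not affect \eqref{Eq:Q}. By Lemma \ref{Le:Basic}, $\zeta\to1$ uniformly in $\O$ as $\hat\rho\to\rho$. Since $v^2-w^2=4uy$, for $\hat\rho$ close to $\rho$ we have
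\[
\tfrac12\leq\zeta\leq2,\qquad v^2-w^2\zeta^{-4}\geq2uy\ \text{ on }[0,r_2],\qquad\psi\zeta^2<c\ \text{ on }[r_2,R).
\]
We show that these conditions force $\hat\rho=\rho$. Define
\[
\eta:=1/\zeta\ \text{ on }[0,r_2],\qquad\eta:=\zeta\ \text{ on }[r_2,R).
\]
The functions $\eta w$, $\eta^2w$ and $\zeta^2v$ are Lipschitz and vanish on $\partial\O$, because $v\n\zeta$ is bounded and $|w|\leq v$. Since $|\hat t|<s$, replacing $\hat k$ by $k$ in $\mathcal Q_{\hat\rho}(\eta w)$ does not increase it. Testing the equations \eqref{Eq:vw} with $\zeta^2v$ and $\eta^2w$, we then obtain
\begin{equation}\label{Eq:Picone}
0\geq\mathcal Q_{\hat\rho}(\eta w)\geq\int_\O\big(v^2|\n\zeta|^2-w^2|\n\eta|^2\big)+k\int_\O t\psi(\zeta-\eta)^2+2k\int_\O(\rho-\hat\rho)(\psi\zeta\eta-c),
\end{equation}
where we also used $\int_\O(\rho-\hat\rho)=0$.

The first term on the right is at least $2\int_\O uy|\n\zeta|^2$. The integrand of the second is non-negative except on $(r_0,r_2)$, where $t=-\theta$ and $|\zeta-\eta|\leq3|\zeta-1|$. By \eqref{Eq:Poincare}, the second term is at least $-\int_\O uy|\n\zeta|^2$. The integrand of the third term is non-negative: on $[0,r_2]$ this is \eqref{Eq:Crit}, and on $[r_2,R)$ we have $\rho=0$ and $\psi\zeta^2<c$.

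It follows that $\zeta\equiv1$ and $\mathcal Q_{\hat\rho}(w)=0$, that is, $(\hat v,\hat w)=(v,w)$. By \eqref{Eq:System}, $\hat k\hat p=kp$ and $\hat k\hat q=kq$. Adding these gives $\hat k=k$, and then $\hat\rho=\rho$.
\end{proof}

\begin{proposition}\label{Pr:Unique}
For all $\alpha,\delta,m$ there is exactly one radial critical density $\rho^\circ$. It is the unique minimiser of $k$ in $\M(\O)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Pr:Unique}]
Minimisers exist and are radial and critical, so it suffices to exclude two distinct critical densities $\rho_1,\rho_2\in\mathcal X$. By duality, Lemma \ref{Le:Easy} and Proposition \ref{Pr:Structure}, we may assume $m<\theta<1$. We use a mountain pass argument in the spirit of \cite{AR}.

Let $b$ be the infimum of the levels $\ell$ for which $\rho_1$ and $\rho_2$ lie in the same connected component $\Gamma_\ell$ of $\mathcal X\cap\{k\leq\ell\}$. The set $\Gamma=\bigcap_{\ell>b}\Gamma_\ell$ is a nested intersection of compact connected sets, so it is compact and connected. It contains $\rho_1$ and $\rho_2$, and $\max_\Gamma k=b$. The compact set $K=\Gamma\cap\{k=b\}$ contains no critical density, since by Lemma \ref{Le:Local} such a density would be isolated in $\Gamma$.

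If $\rho\in\mathcal X$ is not critical, then $\int_\O(\sigma-\rho)\psi_\rho>0$ for some $\sigma\in\M(\O)$, and by averaging over spheres we may take $\sigma\in\mathcal X$. Hence $K$ is covered by finitely many open sets
\[
O_i=\Big\{\rho\in\mathcal X\ :\ \int_\O(\sigma_i-\rho)\psi_\rho>0\Big\},\qquad\sigma_i\in\mathcal X,
\]
none of which contains $\rho_1$ or $\rho_2$. Choose continuous functions $\chi_i\geq0$, compactly supported in $O_i$, with $\sum\chi_i\leq1$ on $\mathcal X$ and $\sum\chi_i>0$ on $K$. For $0\leq\e\leq1$ the map
\[
D_\e(\rho):=\rho+\e\sum_i\chi_i(\rho)(\sigma_i-\rho)
\]
is continuous from $\mathcal X$ to itself and fixes $\rho_1$ and $\rho_2$. By compactness and Lemma \ref{Le:Basic}, there is $\e_0>0$ such that $\int_\O(\sigma_i-\rho)\psi_{D_\e(\rho)}>0$ whenever $\rho\in\operatorname{supp}\chi_i$ and $\e\leq\e_0$. By \eqref{Eq:Dk}, $k\circ D_{\e_0}\leq k$, with strict inequality on $K$. Thus $k<b$ on the compact connected set $D_{\e_0}(\Gamma)$, which contains $\rho_1$ and $\rho_2$. This contradicts the definition of $b$.
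\end{proof}

\subsection{The threshold}
In this subsection all functions are those attached to $\rho=\rho^*$. We define
\begin{equation}\label{Eq:T}
\mathcal T=\mathcal T_m(\alpha,\delta):=\frac{u(0)^2-u(r^*)^2}{y(0)^2-y(r^*)^2},\qquad\gamma:=\alpha\Big(1+\frac1\delta\Big).
\end{equation}
The function $\mathcal T_m$ is $\mathscr C^1$ and, by scaling, independent of $R$. The condition $\mathcal T\geq1$ means $\psi(0)\geq\psi(r^*)$. The condition $\gamma>1$ means $\theta<1$. By Lemma \ref{Le:Easy}, $\mathcal T>1$ when $\gamma\leq1$.

\begin{lemma}\label{Le:Criterion}
The density $\rho^*$ is critical if and only if $\mathcal T\geq1$. If $\mathcal T\geq1$ and $\gamma>1$, then $w(0)>0$ and $\psi'(r^*)<0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Criterion}]
If $\rho^*$ is critical, then $\psi(0)\geq c=\psi(r^*)$. Conversely, let $\psi(0)\geq\psi(r^*)$. By Lemma \ref{Le:Easy} we may assume $\theta<1$, so that $t>0$ in $\B^*$. If $w(r^*)\leq0$, the maximum principle would give $w\leq0$ in $\B^*$. Then $\tau\leq0<t$, and $\psi$ would be strictly increasing on $[0,r^*]$. Hence $\psi(0)\geq\psi(r^*)>0$.

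Lemma \ref{Le:Tau}, with $r_1=0$ and $r_2=r^*$, gives $\psi>\psi(r^*)$ on $(0,r^*)$ and $\psi'(r^*)<0$. Moreover $\theta>0$, since $t\geq0$ in $\O$ would imply $w\leq0$. Outside $\B^*$ we thus have $t<0$, and $w\geq0$ by the maximum principle. By \eqref{Eq:F}, $\psi$ is strictly decreasing there. So \eqref{Eq:Crit} holds with $c=\psi(r^*)$.
\end{proof}

We next make $\mathcal T$ explicit. Rescale $(u,y)$ so that $y(0)=1$, and put $z:=\sqrt\gamma\,u$ and $n:=z(0)$. In $\B^*$ we have $-\Delta z=\kappa^2y$ and $-\Delta y=\kappa^2z$, where, by Lemma \ref{Le:Relax},
\begin{equation}\label{Eq:Kappa}
\kappa^4=\frac{k^2\gamma}{\alpha^2}=\frac{1+\delta}{1+\alpha}\,\nu_{\alpha,\delta}(\rho^*).
\end{equation}
Consider the series $\sum_{j\geq0}x^{2j}/\big(4^jj!\,(d/2)_j\big)$, which is the radial solution of $\Delta f=f$ with $f(0)=1$. Let $C(x)\geq1$ and $S(x)\geq0$ be the sums of its terms with $j$ even and $j$ odd, respectively. Then $z=nC-S$ and $y=C-nS$ in $\B^*$, with $C$ and $S$ evaluated at $\kappa r$. Therefore $\mathcal T=\mathcal R(n,\kappa r^*)/\gamma$, where
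\[
\mathcal R(n,x):=\frac{n^2-(nC-S)^2}{1-(C-nS)^2}=1+\frac{(n^2-1)H}{1-(C-nS)^2},\qquad H:=1-C^2+S^2\leq S^2 .
\]

\begin{lemma}\label{Le:R}
If $\gamma>1$ and $\mathcal T\geq1$, then at the point $(n,\kappa r^*)$ we have $\gamma\leq\mathcal R<2$ and
\[
0<n\,\partial_n\log\mathcal R\leq2/\mathcal R .
\]
If in addition $\mathcal T=1$, then $\partial_x\mathcal R>0$ at this point.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:R}]
Since $w(0)>0$, we have $n>1$. Since $\mathcal R\geq\gamma>1$, we have $H>0$. Keep $x=\kappa r^*$ fixed, regard $z=nC-S$ and $y=C-nS$ as functions of $n$, and let $n$ increase from its actual value to $C/S$. Throughout, $0\leq y<1$, so that $\mathcal R>1$ and $|z|<n$. Using the identity $(n^2-1)S=z-ny$, we find
\[
\partial_n\log(\mathcal R-1)=\frac{2n}{n^2-1}-\frac{2yS}{1-y^2}=\frac{2(n-yz)}{(n^2-1)(1-y^2)}>0 .
\]
At $n=C/S$ we have $\mathcal R-1=(1-H)H/S^2<1$. This proves $\partial_n\mathcal R>0$ and $\mathcal R<2$.

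The same identity gives $zS\geq(n^2-1)S^2\geq(n^2-1)H=(n^2-z^2)(1-1/\mathcal R)$. Hence
\[
n\,\partial_n\log\mathcal R=2-\frac{2zS}{n^2-z^2}-\frac{2nyS}{1-y^2}\leq\frac2{\mathcal R}.
\]
Finally, $\gamma\big(\psi(0)-\psi(r)\big)=\big(1-y(r)^2\big)\big(\mathcal R(n,\kappa r)-\gamma\big)$ for $0<r\leq r^*$. If $\mathcal T=1$, we differentiate at $r^*$ and use $\psi'(r^*)<0$.
\end{proof}

\begin{lemma}\label{Le:Cross}
Let $(\alpha,\delta)$ move along a $\mathscr C^1$ curve on which $\dot\alpha>0$, $\dot\delta\leq0$, and $\alpha\kappa^4$ is non-decreasing. Then $\dot{\mathcal T}<0$ wherever $\mathcal T=1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Cross}]
By \eqref{Eq:Kappa}, $\kappa^4$ is the first eigenvalue for the thickness $\frac{1+\alpha\rho^*}{1+\alpha}$ and the mass density $\frac{1+\delta\rho^*}{1+\delta}$. Along the curve the former does not increase and the latter does not decrease. Together with the last assumption, this gives
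\begin{equation}\label{Eq:Kdot}
-\frac{\dot\alpha}{2\alpha}\leq\frac{2\dot\kappa}\kappa\leq0 .
\end{equation}
We claim that
\begin{equation}\label{Eq:Ndot}
\frac{\dot n}n\leq\max\Big\{\frac{\dot\alpha}{1+\alpha},\frac{\dot\alpha}{2\alpha}\Big\}.
\end{equation}
To see this we compare radial Cauchy problems, as in uniqueness proofs for Lane--Emden systems \cite{Dalmasso}. Let $\mathcal Kf(r)=\int_0^r\sigma^{1-d}\int_0^\sigma\xi^{d-1}f(\xi)\,d\xi\,d\sigma$ and $U=u/u(0)$. Then $U=1-\mathcal K(\mathsf ay)$ and $y=1-\mathcal K(\mathsf bU)$, where
\[
(\mathsf a,\mathsf b)=\Big(\frac{\kappa^2}n,\ \kappa^2n\Big)\ \text{ in }\B^*,\qquad(\mathsf a,\mathsf b)=\Big(\frac{(1+\alpha)\kappa^2}n,\ \frac{\kappa^2n}{1+\delta}\Big)\ \text{ outside }\B^* .
\]
If \eqref{Eq:Ndot} fails, then $\dot{\mathsf a}<0<\dot{\mathsf b}$ everywhere, by \eqref{Eq:Kdot}. Differentiating along the curve gives
\[
\dot U=\mathcal K(-\dot{\mathsf a}y)+\mathcal K\big(\mathsf a(-\dot y)\big),\qquad-\dot y=\mathcal K(\dot{\mathsf b}U)+\mathcal K(\mathsf b\dot U).
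\]
This is a Volterra system for $(\dot U,-\dot y)$ with positive kernels and data, so its Neumann series gives $\dot U(R)>0$. That is impossible, because $U(R)=0$ along the curve. The claim follows.

Where $\mathcal T=1$ we have $\mathcal R=\gamma>1$. Lemma \ref{Le:R}, \eqref{Eq:Kdot}, \eqref{Eq:Ndot} and $\dot\gamma/\gamma\geq\dot\alpha/\alpha$ yield
\[
\dot{\mathcal T}\leq\Big(\frac1\gamma\max\Big\{\frac{2\alpha}{1+\alpha},1\Big\}-1\Big)\frac{\dot\alpha}\alpha .
\]
The right-hand side is negative, since $\gamma>\max\{1,\alpha\}\geq2\alpha/(1+\alpha)$.
\end{proof}

\subsection{Proof of Theorem \ref{Th:Ball}}
Fix $\delta$ and let $\alpha$ increase. By \eqref{Eq:Kappa}, $\alpha\kappa^4$ increases, so Lemma \ref{Le:Cross} applies. We know that $\mathcal T>1$ for $\gamma\leq1$, and Lemma \ref{Le:R} gives $\mathcal T<1$ for $\gamma\geq2$. Hence the equation $\mathcal T_m(\alpha,\delta)=1$ has exactly one root $\alpha=A(\delta,m)$. It satisfies \eqref{Eq:BoundsA}, and $\mathcal T\geq1$ if and only if $\alpha\leq A(\delta,m)$.

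By Lemma \ref{Le:Criterion} and Proposition \ref{Pr:Unique}, $\rho^\circ=\rho^*$ if and only if $\alpha\leq A(\delta,m)$. By duality, $\rho^\circ=\one_{\mathbb A}$ if and only if $\delta\leq A(\alpha,1-m)$. In the remaining cases, Lemma \ref{Le:Easy} and duality give $0<\theta<1$. Then Proposition \ref{Pr:Structure} and its dual show that $\rho^\circ$ has the stated form; here $r_1>0$, because $r_1=0$ would give $\rho^*$ or $\one_{\mathbb A}$. In particular, $\rho^\circ$ is not bang-bang. All the assertions now follow from Lemma \ref{Le:Relax}. \qed

\section{Proof of Theorem \ref{Th:Stab}}\label{Se:Stab}

\subsection{Proof of point 1}
For $\lambda>0$ and any $\rho$, the numbers $\lambda_\alpha(\rho)-\lambda$ and $\nu_{\alpha,1/\lambda}(\rho)-\lambda$ have the same sign. Indeed, both are minima of $\int_\O\big((1+\alpha\rho)(\Delta u)^2-(\lambda+\rho)u^2\big)$, under different normalisations of $u$. Consequently, a density $\rho$ with $\lambda=\lambda_\alpha(\rho)>0$ minimises $\lambda_\alpha$ if and only if it minimises $\nu_{\alpha,1/\lambda}$, and the two problems then have the same minimisers. It also follows that a positive $\lambda_\alpha(\rho)$ is a simple eigenvalue. It is thus $\mathscr C^1$ in $\alpha$, with derivative $\int_\O\rho(\Delta u)^2/\int_\O u^2>0$.

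Put $\lambda(\alpha)=\lambda_\alpha(\rho^*)\geq\lambda_0(\rho^*)\geq0$. If $\lambda(\alpha)=0$ for some $\alpha>0$, an eigenfunction $u$ would also be an eigenfunction for $\lambda_0(\rho^*)=0$, and would be harmonic in $\B^*$. The equation $\Delta^2u=\rho^*u$ would give $\rho^*u=0$, and so $u=0$. Hence $\lambda(\alpha)>0$ for $\alpha>0$.

By Theorem \ref{Th:Ball}, $\rho^*$ minimises $\lambda_\alpha$ if and only if $\mathcal T_m(\alpha,1/\lambda(\alpha))\geq1$, and it is then the only minimiser. Along the curve $(\alpha,1/\lambda(\alpha))$ we have
\[
\gamma=\alpha\big(1+\lambda(\alpha)\big),\qquad\alpha\kappa^4=\frac\alpha{1+\alpha}\big(1+\lambda(\alpha)\big).
\]
So Lemma \ref{Le:Cross} applies, and $\gamma$ runs from $0$ to $\infty$. Therefore $\rho^*$ is optimal exactly for $\alpha$ in an interval $(0,\alpha_-]$, and $1<\gamma<2$ at $\alpha_-$. For $\alpha>\alpha_-$ and $\delta=1/\lambda(\alpha)$ we have $k(\rho^\circ)<k(\rho^*)$. A radial bang-bang density that is weakly-$*$ close to $\rho^\circ$ then does better than $\rho^*$.

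We now know that $\lambda_\alpha>0$ on $\M(\O)$ for small $\alpha>0$, and by monotonicity for all $\alpha>0$. By Theorem \ref{Th:Ball}, the only possible minimisers are therefore $\rho^*$ and $\one_{\mathbb A}$. Put $\tilde\lambda(\alpha)=\lambda_\alpha(\one_{\mathbb A})$. The density $\one_{\mathbb A}$ is a minimiser, necessarily unique, if and only if
\[
\mathcal T_{1-m}(\alpha',\delta')\geq1,\qquad\text{where }(\alpha',\delta'):=\big(1/\tilde\lambda(\alpha),\alpha\big).
\]
In the central ball $\O\setminus\overline{\mathbb A}$ the eigenfunction solves $\Delta^2u=\tilde\lambda u$. The number $\kappa$ of the dual problem thus satisfies $\kappa^4=\tilde\lambda$, that is, $\alpha'\kappa^4=1$. Hence Lemma \ref{Le:Cross} applies to the curve $(\alpha',\delta')$, run in the direction of decreasing $\alpha$. It shows that, if $\one_{\mathbb A}$ is optimal for one value of $\alpha$, it is optimal for all larger values. The set of these values is closed in $(0,\infty)$ and disjoint from $(0,\alpha_-]$. It is therefore either $[\alpha_+,\infty)$ with $\alpha_+>\alpha_-$, or empty, in which case we set $\alpha_+=\infty$. \qed

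\subsection{Proof of point 2}
We rescale $\O$ to the unit ball $\B$, keeping the notation $\rho$, $\rho^*$ and $\B^*$. Then
\[
L(\rho):=\frac{R^4(\lambda_\alpha(\rho)+1)}{1+\alpha}=\min_{f\in X(\B),\ \|f\|_{L^2}=1}\int_\B\Big(\frac{1+\alpha\rho}{1+\alpha}(\Delta f)^2+\frac{R^4}{1+\alpha}(1-\rho)f^2\Big),
\]
which is non-increasing in $\alpha$. Let $\Gamma$ be the first eigenvalue of the clamped plate $\B^*$, that is, the minimum of $\int(\Delta f)^2/\int f^2$ over $W^{2,2}_0(\B^*)$. Clearly $L(\rho^*)\leq\Gamma$. For $\alpha=\overline\alpha$ and $R\to\infty$, the minimisers defining $L(\rho^*)$ are bounded in $W^{2,2}(\B)$. Their weak limits vanish outside $\B^*$, and so belong to $W^{2,2}_0(\B^*)$. By lower semicontinuity and monotonicity, $L(\rho^*)\to\Gamma$ uniformly for $\alpha\in[0,\overline\alpha]$.

It is thus enough to find $f\in X(\B)$ such that
\begin{equation}\label{Eq:Goal}
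|\{f\neq0\}|\leq m|\B|,\qquad\int_\B(\Delta f)^2<\Gamma\int_\B f^2 .
\end{equation}
Indeed, any $\rho\in\M(\B)$ equal to $1$ on $\{f\neq0\}$ then satisfies $L(\rho)\leq\int(\Delta f)^2/\int f^2<\Gamma$ for all $R$ and $\alpha$. To construct $f$, we push a clamped ball against the hinged boundary and release the clamping near the contact point.

Fix $e\in\partial\B$. There is a constant $M$ such that every ball $B\subset\B$ of volume at least $m|\B|/2$ that is tangent to $\partial\B$ at $e$ satisfies
\[
|(\B\setminus B)\cap\B(e;\e)|\leq M\e^{d+1}\qquad\text{for small }\e.
\]
Let $B_\e$ be the tangent ball of volume $m|\B|-M\e^{d+1}$. Let $f_\e$ be a normalised first clamped eigenfunction of $B_\e$, extended by zero, and obtained from a fixed one by translation and dilation. Then $\int(\Delta f_\e)^2=\Gamma+O(\e^{d+1})$. By Rellich's identity, the Laplacian of a clamped eigenfunction does not vanish identically on the boundary. After a rotation, we may therefore assume that the boundary value $\Delta f_\e(e)$ tends to some $\beta\neq0$.

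For $\chi\in\mathscr C_c^\infty(\B)$ define
\[
g_\e(x):=\frac\e2(1-|x|^2)\,\chi\Big(\frac{x-e}\e\Big),\qquad g(\xi):=-(e\cdot\xi)\chi(\xi).
\]
Then $g_\e\in X(\B)$, and $\e^{-2}g_\e(e+\e\xi)\to g(\xi)$ in $\mathscr C^2$. The function $f=f_\e+g_\e$ satisfies the first condition in \eqref{Eq:Goal}, and $\int_\B f^2=1+O(\e^{d+2})$. With $\mathbb H=\{e\cdot\xi<0\}$,
\[
\int_\B(\Delta f)^2=\Gamma+\e^d\int_{\mathbb H}\big(2\beta\Delta g+(\Delta g)^2\big)+o(\e^d),\qquad\int_{\mathbb H}\Delta g=-\int_{\partial\mathbb H}\chi .
\]
Choose $\chi$ with $\beta\int_{\partial\mathbb H}\chi>0$ and multiply it by a small positive constant. The coefficient of $\e^d$ is then negative, and \eqref{Eq:Goal} holds for small $\e$. \qed

\section{Conclusion}\label{Se:Concl}

Optimising the thickness alone or the density alone always leads to a classical design. When the two are coupled this can fail, and in the ball the centred design and the annular one are always separated by a range of parameters in which minimising sequences homogenise.

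Two questions are not answered here. In a general domain with $|1/\alpha-1/\delta|<1$, we do not know the exact set of volume fractions for which \eqref{Eq:P} has a solution. For the eigenvalue \eqref{Eq:Lambda} in a ball with $\lambda_0(\rho^*)<0$, we have shown that $\rho^*$ is not optimal when $R$ is large. We have not located the radius at which optimality is lost, and we make no claim about the problem restricted to radial densities in that regime.

\end{document}
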